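\documentclass[conference,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{{\cal R}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Necessary and Sufficient Conditions for Canonical Typicality of
the Occupancy Numbers of Bosonic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper determines when the state of $N$ bosons, obtained by tracing
out the environment from a random pure state of $U$ bosons, tends to the
multinomial canonical density operator. Suppose that the relative
occupancies of the $d$ levels of the universe are confined to a window of
half-width $\epsilon$ that contains more than one occupancy vector. Then
convergence holds if and only if $\sqrt N/U\ll\epsilon\ll1/\sqrt N$.
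Apart from one explicit degenerate case, the mean distance in trace norm
has the exact order
$\min\{1,N/U+N\epsilon^2+(\sqrt N/\epsilon U)^{(d-1)/2}\}$. In narrower
windows the distance can tend to $2/e$ even though the occupancy numbers
are multinomial. The paper also gives a necessary and sufficient
condition for restrictions spanned by arbitrary sets of occupancy
vectors. It is derived from a dimension-free criterion for canonical
typicality that applies to any subspace of any bipartite universe.

\vspace{0.3cm}
{\em Keywords:}\hspace{0.2cm}{\bf Canonical Typicality, Occupancy
Numbers, Multinomial Distribution, Bosonic Systems, Converse Bounds.}
\end{abstract}

\section{Introduction}

Since the work of Bose and Einstein, the statistics of an ideal gas of
bosons has been expressed through occupancy numbers. When the number of
particles is fixed, their distribution is usually postulated in the form
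studied by Ziff, Uhlenbeck, and Kac \cite{ziff}. Canonical typicality
\cite{gold,psw} offers a way to derive a distribution instead: one picks
a pure state at random in a restricted subspace of a large universe and
traces out the environment.

Spalvieri applied this idea to $N$ bosons taken from a universe of $U$
bosons. He obtained the multinomial distribution when the universe has
definite occupancy numbers \cite{sp24}. In \cite{sp25} he extended the
conclusion to random states whose relative occupancies lie within
$\epsilon$ of a given distribution. The distance of the system from its
average state is bounded there as in \cite{psw}, while the passage from
the average state to the multinomial one is only asymptotic. It is left
open how $N$, $U$ and $\epsilon$ must be related. We will see that the
conclusion fails both when $\epsilon$ is too large and when it is too
small, and that the bound of \cite{psw} can certify it only for
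$N=o(U^{2/3})$, whereas it can hold for every $N=o(U)$.

The sufficient condition of \cite{psw} has been extended to other
ensembles \cite{ttv} and to general channels \cite{correia}. The closest
results with a converse come from decoupling theory \cite{dbwr,cdg}. In
particular, Hutter and Wehner \cite{hw} prove that typicality holds when
the smooth min-entropy of the environment sufficiently exceeds the smooth
max-entropy of the system, and fails when the same is true with the roles
exchanged. The cases in between are not decided by these conditions. On
the bosonic side, random states of the whole symmetric subspace are
studied in \cite{osz}, and the window ensemble with two levels was used
in \cite{facchi} to show that interference is typical. We are not aware
of earlier necessary and sufficient conditions, or of matching upper and
lower bounds, for the problem of \cite{sp25}.

The paper proceeds as follows. The second section fixes the notation. In
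the third section we find exactly when the distribution of the occupancy
numbers tends to the multinomial one (Theorem~\ref{th:occ}). The fourth
section deals with the whole density operator. We first prove a necessary
and sufficient condition for canonical typicality in any bipartite
universe (Theorem~\ref{th:gen}). We then turn it into a geometric
condition on the allowed occupancy vectors (Theorem~\ref{th:sets}), find
the exact order of the distance for the window of \cite{sp25}
(Theorem~\ref{th:rate}), and compute its limit for narrow windows
(Theorem~\ref{th:narrow}). The fifth section draws the consequences for
the Boltzmann distribution and for the distribution of \cite{ziff}.

\section{Occupancy numbers of the system and of the environment}

Let one boson have $d\ge2$ eigenstates, indexed by $c$, and put $r=d-1$.
The set ${\cal N}_N$ of the occupancy vectors $n=(n_1,\dots,n_d)$ of $N$
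bosons has $\binom{N+r}{r}$ elements. The state $\ket n$ is the
normalized sum of the $W_n=N!/\prod_cn_c!$ microstates with occupancy
vector $n$.

The system consists of $N$ of the $U$ bosons of the universe. Throughout,
$2\le N\le U$ and $\alpha=N/U$. We use $m$, $n$ and $k$ for the occupancy
vectors of the universe, the system and the environment. Counting
microstates gives
\begin{align}
\ket m&=\sum_n\sqrt{H_m(n)}\,\ket n\otimes\ket{m-n},\label{split}\\
H_m(n)&=\frac{W_nW_{m-n}}{W_m}=\binom UN^{-1}\prod_c\binom{m_c}{n_c}.
\nonumber
\end{align}
Thus $H_m$ is the hypergeometric distribution of $N$ draws without
replacement. Under $H_m$, the number $n_c$ has mean $\alpha m_c$ and
variance at most $\alpha m_c$, and distinct occupancy numbers have
nonpositive covariance. The corresponding distribution of the environment
is $h_m(k)=H_m(m-k)$.

A {\em restriction} is a nonempty set $\R\subseteq{\cal N}_U$, and
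$D=|\R|$. The universe is in the state
$\ket\phi=\sum_{m\in\R}\phi_m\ket m$, uniformly distributed on the unit
sphere. The system is in the state $\nu_\phi=\Tr_E\ket\phi\bra\phi$, and
the distribution of its occupancy numbers is
\begin{equation}
P_\phi(n)=\braket{n|\nu_\phi|n}=\sum_m|\phi_m|^2H_m(n).\label{diag}
\end{equation}
The Kraus map of \cite{sp25}, applied to $\nu_\phi$, retains exactly this
diagonal. We study both $P_\phi$ and $\nu_\phi$.

Inside probabilities and expectations, $m$ and $m'$ are independent and
uniform on $\R$. The average states $a$ of the system and $b$ of the
environment are diagonal, with entries
\[a_n=\E H_m(n),\qquad b_k=\E h_m(k).\]
We identify a diagonal operator with its diagonal. The trace norm is
$\|\cdot\|_1$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, and $|\cdot|$
is the Euclidean norm.

Fix a categorical distribution $P$ with all $P_c>0$, and put
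$p=\frac12\min_cP_c$. The notation $x\lesssim y$ means $x\le Cy$, where
$C$ depends only on $P$, and $x\asymp y$ means that both $x\lesssim y$
and $y\lesssim x$. The same convention applies to $O(\cdot)$. Limits are
taken along sequences in which $N$, $U$ and $\R$ may all vary.

The strongly typical restriction of \cite{sp25} is the {\em window}
\[\R_\epsilon=\{m\in{\cal N}_U:\ |m_c-UP_c|<w\ \ \forall c\},\qquad
w=\epsilon U.\]
We assume that it is nonempty and that $\epsilon\le p$, so that
$m_c\ge pU$ on it. The vectors $y=m-UP$ are the points of a translated
$r$-dimensional lattice that lie in $w{\cal K}$, where
\[{\cal K}=\Big\{x:\ \sum_cx_c=0,\ \max_c|x_c|<1\Big\}.\]
For $w\ge1$, only $O(w^{r-1})$ lattice cells meet the boundary of
$w{\cal K}$. Comparing sums with integrals, and using
${\cal K}=-{\cal K}$, we get for $\max_c|u_c|\le1$
\begin{equation}
\begin{gathered}
D\asymp(w+1)^r,\qquad|\E y|\lesssim1,\\
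\E(u\cdot y)^2=w^2Q_0(u)+O(w+1).
\end{gathered}\label{lattice}
\end{equation}
These estimates are trivial when $w$ is bounded. Here $Q_0(u)$ is the
mean of $(u\cdot x)^2$ over ${\cal K}$. By permutation symmetry it is a
positive multiple of $\sum_c(u_c-\bar u)^2$, where $\bar u$ is the
arithmetic mean of the $u_c$.

\section{Canonical distribution in the symmetric Hilbert subspace}

Let $M_q(n)=W_n\prod_cq_c^{n_c}$ be the multinomial distribution. The
canonical density operator of \cite{sp25} is
\[\nu_{can}=\sum_nM_P(n)\ket n\bra n.\]
Two effects separate $a$ from $M_P$. Drawing without replacement narrows
the distribution, and the width of the window broadens it. We first
single out the case in which they may cancel.

Let $Q_P(u)$ be the variance of $u_c$ under $P$. Its off-diagonal
coefficients are $-P_cP_{c'}$, so $Q_P=\lambda Q_0$ for some $\lambda>0$
exactly when $d=2$ or $P$ is uniform. We call the window {\em resonant}
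if this is the case and, in addition,
$\lambda/2\le U\epsilon^2\le2\lambda$.

\begin{theorem}\label{th:occ}
Let $\R=\R_\epsilon$ and $s=N/U+N\epsilon^2$.

(a) For every $\phi$, $\|P_\phi-M_P\|_1\lesssim N/U+\sqrt N\epsilon$.

(b) $\|a-M_P\|_1\lesssim s$. If the window is not resonant and $U$
exceeds a constant $U_0(P)$, then $\|a-M_P\|_1\gtrsim\min\{1,s\}$.

(c) As $U\to\infty$, $\|P_\phi-M_P\|_1\to0$ in probability if and only if
$s\to0$.
\end{theorem}

\begin{IEEEproof}
{\em Upper bounds.} Diaconis and Freedman \cite{df} proved that
\begin{equation}
\|H_m-M_{m/U}\|_1\le2d\alpha.\label{DF}
\end{equation}
Let $q,q'$ be independent copies of a random categorical distribution,
and put $x_c=(q_c-P_c)/\sqrt{P_c}$, with $x'$ defined likewise. The
multinomial theorem gives $\sum_nM_q(n)M_{q'}(n)/M_P(n)=(1+x\cdot x')^N$.
By the Cauchy--Schwarz inequality,
\begin{equation}
\|\E M_q-M_P\|_1^2\le\E(1+x\cdot x')^N-1.\label{chi}
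\end{equation}
Taking $q=m/U$ with $m$ fixed, we obtain for every $m\in{\cal N}_U$
\begin{equation}
\|H_m-M_P\|_1\lesssim\alpha+\sqrt N\,|m/U-P|,\label{single}
\end{equation}
the bound being trivial when its last term exceeds one. Together with
(\ref{diag}), this proves (a).

For (b) we may assume $N\epsilon^2\le1$. Take $q=m/U$ with $m$ random,
and use $(1+z)^N\le1+Nz+N^2z^2e^{N|z|}$. By (\ref{lattice}), the right
side of (\ref{chi}) is
$\lesssim N|\E x|^2+N^2\epsilon^4\lesssim N/U^2+N^2\epsilon^4$. With
(\ref{DF}), this gives $\|a-M_P\|_1\lesssim s$.

{\em Lower bound.} Let $u$ be real, with $P\cdot u=0$ and
$\max_c|u_c|\le1$. For $0<t\le1$ consider the test function
\[f(n)=\prod_c\big(1+\ii tu_c/\sqrt N\big)^{n_c}.\]
It satisfies $|f|\le e^{1/2}$, and its mean under $M_P$ is one. Its mean
under $a$ is
\begin{equation}
\sum_{j=0}^N\binom Nj\Big(\frac{\ii t}{\sqrt N}\Big)^j\mu_j,\qquad
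\mu_j=\binom Uj^{-1}\E e_j,\label{series}
\end{equation}
where $e_j$ is the coefficient of $z^j$ in $\prod_c(1+zu_c)^{m_c}$.

We bound $e_j$ by Cauchy's estimate, a standard device for such
coefficients (see, e.g., \cite{roos}). Put $S_l=\sum_cm_cu_c^l$, so that
$|S_1|\le dw$ and $S_2\le U$. Since
$|1+v|^2\le\exp(2\operatorname{Re}v+|v|^2)$, the product has modulus at
most $\exp(|z|dw+|z|^2U/2)$. Choosing $1/|z|=dw/j+\sqrt{U/j}$ and using
$\binom Uj\ge(U/j)^j$, we find
\[|\mu_j|\le e^{3j/2}\big(d\epsilon+\sqrt{j/U}\big)^j.\]
Hence the $j$-th term of (\ref{series}) has modulus at most
$(Ct\sqrt s)^j$. The odd terms are imaginary. Therefore, when $t^2s$ is
below a suitable constant,
\begin{equation}
e^{1/2}\|a-M_P\|_1\ge\tfrac12t^2(N-1)|\mu_2|-O(t^4s^2).\label{test}
\end{equation}

Now $2e_2=S_1^2-S_2$, $S_1=u\cdot y$ and $S_2=UQ_P(u)+O(w)$. By
(\ref{lattice}),
\[U(U-1)\mu_2=w^2Q_0(u)-UQ_P(u)+O(w+1).\]
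If the window is not resonant, some admissible $u$ gives
$|w^2Q_0(u)-UQ_P(u)|\gtrsim w^2+U$. This follows from linear independence
when the two forms are not proportional, and from the condition on
$U\epsilon^2$ when they are. Since $w+1\lesssim(w^2+U)/\sqrt U$, for
large $U$ we get $(N-1)|\mu_2|\gtrsim s$. Taking $t^2=\eta/\max\{1,s\}$
in (\ref{test}), with $\eta$ a small constant, completes the proof of
(b).

{\em Part (c).} Sufficiency follows from (a). Conversely, convergence in
probability implies $\|a-M_P\|_1\to0$, because $a=\E P_\phi$. By (b),
$s\to0$ along non-resonant windows. Along resonant windows
$s\asymp\alpha$, so it remains to exclude a subsequence with
$\alpha\to\alpha_0>0$.

Put $X=(n_1-NP_1)/\sqrt N$ and $v=P_1(1-P_1)$. Under $H_m$, the mean of
$X$ is at most $\sqrt N\epsilon\le\sqrt{2\lambda}$, and its variance
tends to $(1-\alpha_0)v$. A standardized hypergeometric variable is
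asymptotically normal when its variance diverges \cite{hajek}. Using this
fact if $\alpha_0<1$, and Chebyshev's inequality if $\alpha_0=1$, we get
for $x>\sqrt{2\lambda}$
\[\limsup{\Pr}_a(X>x)\le
\Pr\big(\sqrt{(1-\alpha_0)v}\,\xi\ge x-\sqrt{2\lambda}\big),\]
where $\xi$ is standard normal. For large $x$ the right side is smaller
than $\Pr(\sqrt v\,\xi>x)$, which is the limit under $M_P$. This
contradicts $\|a-M_P\|_1\to0$.
\end{IEEEproof}

Part (a) shows that the occupancy numbers become multinomial for all the
states of the window, and not only for the typical ones. The randomness
of $\phi$ is needed for the off-diagonal entries of $\nu_\phi$, to which
we now turn.

\section{Canonical typicality of the density operator}

We begin with an arbitrary finite-dimensional universe
${\cal H}_S\otimes{\cal H}_E$, not necessarily bosonic. Let $\phi$ be
uniform on the unit sphere of any subspace of dimension $D$, and let
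$\Omega$ be the maximally mixed state of that subspace. Diagonalize its
two marginals,
\[a=\sum_ia_i\ket i\bra i,\qquad b=\sum_jb_j\ket j\bra j.\]
Measuring $\Omega$ in the product basis gives the distribution
$\pi_{ij}=\braket{ij|\Omega|ij}$. Define
\[\theta=\sum_{i,j:\,\pi_{ij}>0}\pi_{ij}\frac{b_j}{a_i+b_j},\qquad
\Delta_0=\E\|\nu_\phi-a\|_1.\]
Thus $\theta\to0$ means that the surprisal $-\log b_j$ of the environment
exceeds the surprisal $-\log a_i$ of the system by an amount that
diverges in probability. Comparing two spectra through a joint classical
distribution is in the spirit of \cite{ns}.

\begin{theorem}\label{th:gen}
For every subspace of every bipartite universe,
\begin{equation}
\frac{\theta^2}{6}-\frac1{\sqrt D}\le\Delta_0\le\sqrt{8\theta}.
\label{crit}
\end{equation}
Moreover, $\theta\to0$ if and only if $\Delta_0\to0$ and $D\to\infty$.
\end{theorem}

\begin{IEEEproof}
We may assume that $a$ and $b$ are invertible, by restricting to their
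supports. As in \cite{gold}, let $g=\sqrt\Gamma\phi$ be the circular
Gaussian vector with covariance $\Omega$. Here $\Gamma$ is independent of
$\phi$ and has mean one and variance $1/D$. The matrix
$G_{ij}=\braket{ij|g}$ satisfies
\[GG^\dagger=\Gamma\nu_\phi,\quad\E GG^\dagger=a,\quad\E G^\dagger G=b,\]
and $\E|G_{ij}|^2=\pi_{ij}$. Let $G'$ be an independent copy of $G$, and
put
\[L=\E\|GG^\dagger-a\|_1,\qquad F=\E\|GG'^\dagger\|_1.\]
Jensen's inequality in $\Gamma$ and the triangle inequality give
\begin{equation}
\Delta_0\le L\le\Delta_0+D^{-1/2}.\label{gauss}
\end{equation}

The matrices $(G\pm G')/\sqrt2$ are again independent copies of $G$.
Therefore
\[\E\|GG'^\dagger+G'G^\dagger\|_1=\E\|GG^\dagger-G'G'^\dagger\|_1,\]
and the right side lies between $L$ and $2L$. Replacing $G'$ by $\ii G'$
shows that $GG'^\dagger-G'G^\dagger$ has the same mean norm. It follows
that
\begin{equation}
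L\le2F,\qquad F\le2L.\label{LF}
\end{equation}

Minimizing entry by entry, we also have
\begin{equation}
\theta=\min_Z\E\big\{\|G-Z\|_2^2+\|a^{-1/2}Zb^{1/2}\|_2^2\big\},
\label{var}
\end{equation}
where $Z$ ranges over the matrix-valued functions of $G$. The minimizer
is $Z_{ij}=G_{ij}a_i/(a_i+b_j)$.

{\em Upper bound.} Take the minimizer. Since $\|a^{1/2}\|_2=1$,
\[\|GG'^\dagger\|_1\le\|G-Z\|_2\|G'\|_2+\|a^{-1/2}ZG'^\dagger\|_2.\]
We have $\E\|G'\|_2^2=1$ and $\E G'^\dagger G'=b$. Hence the means of the
two terms are at most the square roots of the two terms of (\ref{var}).
This gives $F\le\sqrt{2\theta}$, and so $\Delta_0\le L\le\sqrt{8\theta}$.

{\em Lower bound.} We use twice the Powers--St{\o}rmer inequality
\cite{ps}: for $A,B\ge0$,
\[\|\sqrt A-\sqrt B\|_2^2\le\|A-B\|_1.\]
Write $G=(GG^\dagger)^{1/2}V$ with $V$ a partial isometry. Put
$\sigma=G^\dagger G$, and let $T$ be the projector onto the positive
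eigenspace of $\sigma-b$. In (\ref{var}) choose $Z=a^{1/2}VT$. The two
terms of
\[G-Z=G(I-T)+\big((GG^\dagger)^{1/2}-a^{1/2}\big)VT\]
are orthogonal, so
\[\|G-Z\|_2^2\le\Tr\sigma(I-T)+\|GG^\dagger-a\|_1.\]
Also, $\|a^{-1/2}Zb^{1/2}\|_2^2\le\Tr bT$. By the choice of $T$,
\begin{align*}
\Tr\sigma(I-T)+\Tr bT&=\tfrac12\big(\Tr\sigma+\Tr b-\|\sigma-b\|_1\big)\\
&\le\Tr\sqrt\sigma\sqrt b.
\end{align*}
With $\sigma'=G'^\dagger G'$, the Cauchy--Schwarz inequality gives
\[\big(\E\Tr\sqrt\sigma\sqrt b\big)^2\le\|\E\sqrt\sigma\|_2^2
=\E\Tr\sqrt\sigma\sqrt{\sigma'}\le F,\]
because $\|\sqrt\sigma\sqrt{\sigma'}\|_1=\|GG'^\dagger\|_1$ by the polar
decomposition. We conclude that $\theta\le L+\sqrt F\le L+\sqrt{2L}$.
Since $\theta\le1$ and $(1+\sqrt2)^2<6$, this yields $L\ge\theta^2/6$,
and (\ref{gauss}) completes the proof of (\ref{crit}).

Finally, $\E|\Gamma-1|\le L\le\sqrt{8\theta}$, and the left side is
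positive for each $D$. Hence $\theta\to0$ forces $D\to\infty$.
\end{IEEEproof}

The splitting of $G$ in the upper bound plays the role of smoothing in
\cite{dbwr}. The link between what the system forgets and what the
environment distinguishes, expressed by (\ref{LF}), is related to the
duality of \cite{hayden}. The sufficient condition of \cite{psw} is
contained in Theorem~\ref{th:gen}, since
$b_j/(a_i+b_j)\le\frac12\sqrt{b_j/a_i}$ gives
$\theta\le\frac12(\dim{\cal H}_S\,\Tr b^2)^{1/2}$.

We return to bosons, and put
\[\Delta=\E\|\nu_\phi-\nu_{can}\|_1.\]
Since the norm is bounded, $\Delta\to0$ is equivalent to convergence in
probability. By convexity and the triangle inequality,
\begin{equation}
\|a-M_P\|_1\le\Delta\le\|a-M_P\|_1+\Delta_0.\label{tri}
\end{equation}
The coherence between $\ket m$ and $\ket{m'}$ survives the partial trace
to the extent that the environment cannot tell them apart. This is
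measured by the overlap
\[B_{mm'}=\sum_k\sqrt{h_m(k)h_{m'}(k)}.\]

\begin{lemma}\label{lem:phase}
For every restriction,
\[\Delta\ge\frac1{3D}\Big(\sum_{m\ne m'}B_{mm'}^2\Big)^{1/2}.\]
\end{lemma}

\begin{IEEEproof}
First, for a traceless Hermitian $D\times D$ matrix $A$,
\begin{equation}
\frac{\|A\|_2}{3D}\le\E|\braket{\phi|A|\phi}|\le\frac{\|A\|_2}D.
\label{quad}
\end{equation}
Indeed, $Y=D\Gamma\braket{\phi|A|\phi}$ is distributed as
$\sum_l\lambda_l(\xi_l-1)$, where the $\lambda_l$ are the eigenvalues of
$A$ and the $\xi_l$ are independent exponential variables of mean one. So
$\E Y^2=\|A\|_2^2$ and
$\E Y^4=3\|A\|_2^4+6\sum_l\lambda_l^4\le9\|A\|_2^4$. H\"older's
inequality $(\E Y^2)^3\le(\E|Y|)^2\,\E Y^4$ gives the left side of
(\ref{quad}), and the right side is immediate.

Now measure the phases of the system. For $\varphi\in[0,2\pi]^d$ let
$\ket\varphi=\sum_ne^{\ii n\cdot\varphi}\ket n$. With the normalized
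measure $d\varphi$, we have $\int\ket\varphi\bra\varphi\,d\varphi=I$.
Hence $\|X\|_1\ge\int|\braket{\varphi|X|\varphi}|\,d\varphi$ for
Hermitian $X$. Clearly $\braket{\varphi|\nu_{can}|\varphi}=1$, while
(\ref{split}) gives
\[\braket{\varphi|\nu_\phi|\varphi}=
\sum_{m,m'}\phi_m\bar\phi_{m'}e^{-\ii(m-m')\cdot\varphi}B_{mm'}.\]
The phase factors do not change the distribution of $\phi$. Thus
\begin{equation}
\Delta\ge\E|\braket{\phi|B|\phi}-1|.\label{phase}
\end{equation}
Since $B_{mm}=1$, we can apply (\ref{quad}) to $A=B-I$.
\end{IEEEproof}

\begin{lemma}\label{lem:overlap}
For $m\ne m'$ and $\alpha<1$,
\begin{equation}
B_{mm'}\le\frac{4\sqrt N}{(1-\alpha)|m-m'|}.\label{Bup}
\end{equation}
Let $\ell=\frac12\sum_c|m_c-m'_c|$. If all the entries of $m$ and $m'$
are at least $pU$, then for every $\alpha\le1$
\begin{equation}
B_{mm'}\ge1-\frac{\ell^2}{Np},\label{Blow}
\end{equation}
and $B_{mm'}\ge p/2$ whenever $\ell\le\ell_0=\max\{1,\sqrt{Np/2}\}$.
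\end{lemma}

\begin{IEEEproof}
The means of $h_m$ and $h_{m'}$ are at distance
$\delta=(1-\alpha)|m-m'|$, and each distribution has total variance at
most $N$. Cut the space with the hyperplane that bisects the two means.
By Chebyshev's inequality, each distribution gives mass at most
$4N/\delta^2$ to the far side. The Cauchy--Schwarz inequality on each
side gives (\ref{Bup}).

Next let $\ell=1$, say $m'=m+(1,-1,0,\dots,0)$. For $n$ distributed as
$H_m$, put
\[x=\frac{n_2}{\alpha m_2},\qquad z=\frac{n_1+1}{\alpha(m_1+1)}.\]
Then $h_{m'}(m-n)/h_m(m-n)=x/z$, so
\[B_{mm'}=\E\sqrt{\frac xz}\ge\E\frac{2x}{x+z}
\ge\frac{2(\E x)^2}{\E x^2+\E xz},\]
where the last step is the Cauchy--Schwarz inequality. We have $\E x=1$
and $\E x^2\le1+1/(\alpha m_2)$. Since $n_1$ and $n_2$ have nonpositive
covariance, $\E xz\le1+1/(\alpha m_1)$. Hence
$B_{mm'}\ge Np/(1+Np)\ge p/2$.

In particular $\sum_k(\sqrt{h_m(k)}-\sqrt{h_{m'}(k)})^2=2(1-B_{mm'})$ is
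at most $2/(Np)$. For general $\ell$, join $m$ to $m'$ by $\ell$ unit
steps along which every entry is monotone. The triangle inequality for
the vectors $\sqrt{h_m}$ gives (\ref{Blow}), and the last claim follows.
\end{IEEEproof}

We can now characterize the restrictions that lead to $\nu_{can}$. Their
elements must be far from one another on the scale $\sqrt N$, and close
to $UP$ on the scale $U/\sqrt N$.

\begin{theorem}\label{th:sets}
Let $\R$ be any sequence of restrictions with $D\to\infty$. Then
$\Delta\to0$ if and only if, in probability,
\[\text{(i)}\ \ \frac{\sqrt N}U|m-UP|\to0,\qquad
\text{(ii)}\ \ \frac{|m-m'|}{\sqrt N}\to\infty.\]
These conditions imply $N=o(U)$.
\end{theorem}

\begin{IEEEproof}
Put $\zeta=\sqrt N(m/U-P)$, and define $\zeta'$ likewise. Since
$|m-m'|/\sqrt N=|\zeta-\zeta'|/\alpha$, condition (ii) and tightness of
$\zeta$ imply $\alpha\to0$.

{\em Sufficiency.} By (i) and (\ref{single}), $\E\|H_m-M_P\|_1\to0$.
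Hence $\|a-M_P\|_1\to0$ and $\E\|H_m-a\|_1\to0$. In the occupancy bases,
$\pi_{nk}=H_m(n)/D$ if $m=n+k\in\R$, and $\pi_{nk}=0$ otherwise. We have
\[H_m(n)\min\Big\{1,\frac{b_k}{a_n}\Big\}\le
|H_m(n)-a_n|+\sqrt{h_m(k)b_k}.\]
Summing, and applying the Cauchy--Schwarz inequality in $k$, we get
\[\theta\le\E\|H_m-a\|_1+(\E B_{mm'})^{1/2}.\]
The last term vanishes by (ii), (\ref{Bup}) and $B_{mm'}\le1$.
Theorem~\ref{th:gen} and (\ref{tri}) give $\Delta\to0$.

{\em Necessity.} By (\ref{tri}), $\|a-M_P\|_1\to0$. Passing to
subsequences, we may assume that $N$ is constant or that $N\to\infty$.
Note that $U\to\infty$, because $D\to\infty$.

If $N$ is constant, the convergence of the means of $n_c$ and of
$n_c(n_c-1)$ gives $\E(m_c/U)\to P_c$ and $\E(m_c/U)^2\to P_c^2$, which
proves (i). Condition (ii) holds because $D\to\infty$ and a ball of fixed
radius contains a bounded number of lattice points.

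Let now $N\to\infty$. Under $a$, the vector $X=(n-NP)/\sqrt N$ is tight,
since it is tight under $M_P$. As $\E|X-\zeta|^2\le1$, also $\zeta$ is
tight. In particular, all $m_c\ge pU$ with probability tending to one.
Lemmas~\ref{lem:phase} and~\ref{lem:overlap}, with $\Pr(m=m')=1/D\to0$,
then give $\Pr(\ell\le\ell_0)\to0$.

Partition the space into cubes of side $\eta\sqrt N$, with $\eta$ a
constant so small that $\ell\le\ell_0$ inside each cube. The sum of the
squared probabilities of the cubes tends to zero, and therefore so does
the largest probability. For fixed $K$, a ball of radius $K\sqrt N$ meets
a bounded number of cubes. This proves (ii), and hence $\alpha\to0$.

By (\ref{DF}) and the central limit theorem for $M_{m/U}$, the
characteristic function of $X$ under $a$ is
$\gamma(t)\,\E e^{\ii t\cdot\zeta}+o(1)$, where
$\gamma(t)=e^{-Q_P(t)/2}$. Under $M_P$ it tends to $\gamma(t)$. Therefore
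$\E e^{\ii t\cdot\zeta}\to1$ for every $t$, which is (i).
\end{IEEEproof}

For the window we can go beyond convergence and find the order of
$\Delta$, uniformly in $N$, $U$ and $\epsilon$.

\begin{theorem}\label{th:rate}
Let $\R=\R_\epsilon$ and $D\ge2$. Unless $P$ is uniform, $d\ge6$ and the
window is resonant,
\begin{equation}
\Delta\asymp\min\Big\{1,\ \frac NU+N\epsilon^2+
\Big(\frac{\sqrt N}{\epsilon U}\Big)^{(d-1)/2}\Big\}.\label{rate}
\end{equation}
In the excepted case the upper bound still holds, and the lower bound
holds without the terms $N/U+N\epsilon^2$. In all cases, $\Delta\to0$ if
and only if
\begin{equation}
\sqrt N\,\epsilon\to0\quad\text{and}\quad
\frac{\sqrt N}{\epsilon U}\to0.\label{window}
\end{equation}
\end{theorem}

\begin{IEEEproof}
{\em Upper bound.} We may assume $s\le1/2$. By (\ref{tri}) and
Theorem~\ref{th:occ}, it suffices to bound $\Delta_0$. From
$\|GG'^\dagger\|_1\le\|a^{1/4}\|_2\|a^{-1/4}GG'^\dagger\|_2$,
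(\ref{gauss}) and (\ref{LF}) we get
\begin{equation}
\Delta_0\le2\big(\max_kb_k\big)^{1/2}\sum_n\sqrt{a_n},\label{minmax}
\end{equation}
a bound of the type found in \cite{hw}. Comparing the coefficients of
$z^N$ in $\prod_c(1-z)^{-k_c-1}=(1-z)^{-(U-N+d)}$ gives
\begin{equation}
\sum_nH_{n+k}(n)=\frac{\binom{U+r}N}{\binom UN}
=\frac{|{\cal N}_U|}{|{\cal N}_{U-N}|}.\label{sum}
\end{equation}
This is at most $2^r$, because $N\le U/2$. Hence
$b_k\le2^r/D\lesssim w^{-r}$.

Hoeffding's inequality for sampling without replacement \cite{hoef}
states that $|n_c-\alpha m_c|\ge t$ has probability at most $2e^{-2t^2/N}$
under $H_m$. Since $|\alpha m_c-NP_c|\le N\epsilon\le\sqrt N$, the vector
$X=(n-NP)/\sqrt N$ satisfies $\sum_na_ne^{|X|}\lesssim1$. Therefore
\[\Big(\sum_n\sqrt{a_n}\Big)^2\le\sum_na_ne^{|X|}\sum_ne^{-|X|}
\lesssim N^{r/2}.\]
Now (\ref{minmax}) gives $\Delta_0\lesssim(\sqrt N/w)^{r/2}$.

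{\em Lower bound.} We claim that
\begin{equation}
\Delta\gtrsim\min\{1,\sqrt N/w\}^{r/2}.\label{coh}
\end{equation}
Let $w$ exceed a large constant. Then $\gtrsim D$ vectors $m$ lie in
$UP+\frac w2{\cal K}$. Each has $\gtrsim\min\{\sqrt N,w\}^r$ other
lattice points with $\ell\le\min\{\ell_0,w/4\}$, and all of these belong
to the window. Lemmas~\ref{lem:phase} and~\ref{lem:overlap} give
$\Delta^2\gtrsim\min\{\sqrt N,w\}^r/D$, which is (\ref{coh}).

If $w$ is bounded, so is $D$. The window contains two distinct vectors
and a monotone path between them, hence a pair with $\ell=1$. The two
lemmas then give $\Delta\gtrsim1$. This proves (\ref{coh}), and it also
settles the case $U\le U_0$.

For a non-resonant window, (\ref{rate}) follows from (\ref{coh}),
(\ref{tri}) and Theorem~\ref{th:occ}(b). For a resonant window,
$s\asymp N/w^2$. If $d\le5$, then $r/4\le1$ and (\ref{coh}) already gives
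$\Delta\gtrsim\min\{1,s\}$.

Finally, (\ref{window}) is sufficient because $N/U$ is the product of its
two quantities. Its second condition is necessary by (\ref{coh}). The
first is necessary by Theorem~\ref{th:occ}(b) for non-resonant windows,
and it follows from the second for resonant ones.
\end{IEEEproof}

The mean $\Delta$ also describes the individual states. Levy's lemma, as
used in \cite{psw}, bounds the probability that
$\|\nu_\phi-\nu_{can}\|_1$ differs from $\Delta$ by more than $\eta$ by
$2e^{-C_0D\eta^2}$, with $C_0>0$ an absolute constant. By (\ref{coh}),
$D\Delta^2\gtrsim\min\{D,N^{r/2}\}$. Hence
$\|\nu_\phi-\nu_{can}\|_1/\Delta\to1$ in probability whenever $N$ and $D$
both diverge.

We can now compare with \cite{sp25}, where $\Delta_0$ is bounded by
$(|{\cal N}_N|\Tr b^2)^{1/2}$. The support of $b$ has $\lesssim(w+N)^r$
points, so that bound is $\gtrsim(N/(w+N))^{r/2}$. It can vanish only if
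$w\gg N$. Together with the necessary condition $w\ll U/\sqrt N$, this
limits it to $N=o(U^{2/3})$. The true threshold is $w\gg\sqrt N$, and the
choice $\epsilon=U^{-1/2}$ satisfies (\ref{window}) for every $N=o(U)$.

Below this threshold the distance has an explicit limit.

\begin{theorem}\label{th:narrow}
Let $\R=\R_\epsilon$, $N/U\to0$ and $\epsilon U/\sqrt N\to0$. Then
$\|P_\phi-M_P\|_1\to0$ uniformly in $\phi$, but
\[\Delta=2(1-1/D)^D+o(1).\]
In particular, $\Delta\to2/e$ if $D\to\infty$.
\end{theorem}

\begin{IEEEproof}
Since $N\epsilon^2=\alpha^2w^2/N\to0$, the first claim follows from
Theorem~\ref{th:occ}(a). Put
$\hat\phi(\varphi)=\sum_m\phi_me^{-\ii m\cdot\varphi}$. For each
$\varphi$ and $0\le x<1$, the variable $|\hat\phi(\varphi)|^2/D$ exceeds
$x$ with probability $(1-x)^{D-1}$. Therefore
\[\E\big||\hat\phi(\varphi)|^2-1\big|
=2D\int_{1/D}^1(1-x)^{D-1}dx=2\Big(1-\frac1D\Big)^D.\]

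Let $J$ be the all-ones matrix, so that
$\braket{\phi|J|\phi}=|\hat\phi(0)|^2$. The matrix $B-J$ is traceless,
and its entries are $O(w^2/N)$ by (\ref{Blow}). Thus (\ref{quad}) and
(\ref{phase}) give the lower bound.

For the upper bound, replace $H_m$ by $M_P$ in (\ref{split}), allowing
the label $k$ of the environment to range over $\mathbb Z^d$. This
changes the unit vector $\ket\phi$ into another unit vector, at squared
distance at most $\max_m\|H_m-M_P\|_1\to0$. Tracing out the environment
from the new vector gives, as one checks entry by entry,
\begin{equation}
\int|\hat\phi(\varphi)|^2\ket{\psi_\varphi}\bra{\psi_\varphi}\,d\varphi,
\label{speckle}
\end{equation}
where $\ket{\psi_\varphi}=\sum_n\sqrt{M_P(n)}\,e^{\ii n\cdot\varphi}\ket n$.
The same integral without the weight $|\hat\phi|^2$ equals $\nu_{can}$.
Hence $\Delta\le\int\E\big||\hat\phi(\varphi)|^2-1\big|\,d\varphi+o(1)$.
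\end{IEEEproof}

The state $\ket{\psi_\varphi}$ is a condensate with phases $\varphi$.
Viewing a number state as a uniform mixture over such phases is a
familiar idea \cite{cd}. Formula (\ref{speckle}) shows what changes in a
narrow window: the weight of the phases is a random pattern that $N$
particles are able to resolve.

\section{Boltzmann's distribution and the choice of the restriction}

Let $P_c=e^{-\beta E_c}/\sum_{c'}e^{-\beta E_{c'}}$, where $\beta>0$ and
the energies $E_c$ are not all equal. Then $P$ is not uniform, so
(\ref{rate}) holds without exception. With $x=N\epsilon^2$, the sum in
(\ref{rate}) is $\alpha+x+(\alpha^2/x)^{r/4}$. Minimizing over $x$, for
small $\alpha$ we find
\[\min_{\epsilon:\,D\ge2}\Delta\asymp(N/U)^{\min\{1,\,2(d-1)/(d+3)\}}.\]
The best exponent is thus $2/5$, $2/3$ and $6/7$ for two, three and four
levels, and one for five or more levels.

Theorem~\ref{th:sets} shows that the multinomial state requires every
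relative occupancy of the universe to be fixed asymptotically. Fixing the
energy is not enough. Take three levels with energies $0,1,2$, and total
energy $U/2$ with $U$ even. The allowed vectors are
$(U/2+j,\,U/2-2j,\,j)$ with $0\le j\le U/4$. Here $m/U$ spreads uniformly
over a segment, so condition (i) fails for every $P$ and every $N\ge2$.

Other restrictions lead to other distributions. Take $\R={\cal N}_U$, and
let $d$ be arbitrary, possibly growing with $U$. By (\ref{sum}) and the
same identity with system and environment exchanged, $a$ and $b$ are both
uniform. Hence $a$ is the distribution of \cite{ziff}, proportional to
$\exp(-\beta\sum_cE_cn_c)$, at $\beta=0$. Moreover,
\[\theta=\frac{|{\cal N}_N|}{|{\cal N}_N|+|{\cal N}_{U-N}|}.\]
By Theorem~\ref{th:gen}, as $U\to\infty$ this state is typical if and
only if $|{\cal N}_{U-N}|/|{\cal N}_N|\to\infty$. For $N<U/2$ the ratio
equals $\prod_{j=N+1}^{U-N}(1+r/j)$. The condition is therefore $N=o(U)$
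when $d$ is fixed, and $U-2N\to\infty$ when $d$ is proportional to $U$.
Thus, at least at infinite temperature, the distribution of \cite{ziff}
also arises from canonical typicality. Which distribution appears depends
on the restriction imposed on the universe.

\section{Conclusion}

We have replaced the asymptotic statement of \cite{sp25} with necessary
and sufficient conditions. The occupancy numbers are multinomial exactly
when $N\ll U$ and $\epsilon\ll1/\sqrt N$. For windows with more than one
occupancy vector, the density operator is canonical exactly when, in
addition, $\epsilon\gg\sqrt N/U$, and (\ref{rate}) gives the order of the
error. The criterion of Theorem~\ref{th:gen} uses no bosonic structure,
and it decides canonical typicality for any sequence of subspaces of
growing dimension.

Three questions remain. The constants in (\ref{rate}) depend on $P$, and
a version uniform in the number of levels would be useful near
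condensation. The exact order of $\Delta$ is not determined for resonant
windows with uniform $P$ and $d\ge6$. Finally, we do not know the best
exponent of $\theta$ in the lower bound of (\ref{crit}).

\end{document}
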